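\documentclass[11pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}{{\bf a}}
\newcommand{\fv}{{\bf f}}
\newcommand{\gv}{{\bf g}}
\newcommand{\hv}{{\bf h}}
\newcommand{\sv}{{\bf s}}
\newcommand{\uv}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\yv}{{\bf y}}
\newcommand{\zv}{{\bf z}}
\newcommand{\Am}{{\bf A}}
\newcommand{\Bm}{{\bf B}}
\newcommand{\Cm}{{\bf C}}
\newcommand{\Fm}{{\bf F}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Qm}{{\bf Q}}
\newcommand{\Um}{{\bf U}}
\newcommand{\Xm}{{\bf X}}
\newcommand{\Ym}{{\bf Y}}
\newcommand{\Zm}{{\bf Z}}
\newcommand{\htp}{^{\sf H}}
\newcommand{\tp}{^{\sf T}}
\newcommand{\trace}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
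\newtheorem{remark}{Remark}

\begin{document}
\title{Beating the MANOVA Edge: Counterexamples to the Erasure Welch Bound and to ETF Superiority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ unit vectors in dimension $m\approx\gamma n$, each of which is active with probability $p$. For an equiangular tight frame (ETF), the spectrum of the active vectors follows Wachter's MANOVA law, and this law has been conjectured to be the best that any frame can achieve. Haikin, Zamir and Gavish proved the corresponding erasure Welch bound for the moments of order $2$, $3$ and $4$, and asked for its extension to higher orders. We show that the extension is false. For every $(\gamma,p)$ in an open set containing the region $p+\gamma\ge1$, we construct unit-norm frames whose random subframes have their largest eigenvalue strictly below the MANOVA edge. All their high moments are then smaller than those of an ETF; for $\gamma=p=1/2$, every order $d\ge700$ fails. A second construction beats the MANOVA value of the restricted isometry constant in a regime where this value is below one, which refutes the statistical restricted isometry part of the ETF superiority conjecture. Conversely, we prove that no tight frame can improve on either edge of the MANOVA law. In the proofs, the layers of randomness are evaluated one at a time.
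\end{abstract}

\section{Introduction}
Welch's bound \cite{welch} limits how small the correlations among $n$ unit vectors in dimension $m$ can be. Its mean-square form is attained by tight frames, and its worst-case form by equiangular tight frames (ETFs) \cite{strohmer}. In many applications, however, only a random subset of the vectors is in use. This happens in code-division multiple access with intermittent users, in analog coding with erasures, and in sparse recovery with a random support. Performance then depends on the eigenvalues of a random subframe.

Haikin, Zamir and Gavish \cite{hzg17} observed that these eigenvalues follow Wachter's MANOVA law \cite{wachter} for ETFs, just as they do for a frame cut out of a Haar matrix. This was proved for ETFs of redundancy two in \cite{mmp} and for all ETFs with a limiting aspect ratio in $(0,1)$ by Kunisky \cite{kunisky}. Random Fourier frames had been treated earlier by Farrell \cite{farrell}.

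The converse question is whether another frame can do better. The \emph{ETF superiority conjecture} says that it cannot. The monograph \cite{hgmz} presents this as its main open question and discusses it for three measures: the noise amplification, the Shannon transform and the statistical restricted isometry property. The chief theoretical evidence is the \emph{erasure Welch bound} of \cite{hzg18}, by which the moments of order $2$, $3$ and $4$ of a random subframe are never below the MANOVA moments. Its extension to all orders is proposed in \cite{hzg18,haikin} as a route to the conjecture.

This paper settles the all-order erasure Welch bound and the restricted isometry part of the conjecture, both in the negative. We construct unit-norm frames whose random subframes have a smaller largest eigenvalue than those of any ETF with the same aspect ratio. This holds whenever the activity $p$ and the aspect ratio $\gamma$ satisfy $p+\gamma\ge1$, and also somewhat below this line. It makes the erasure Welch bound fail at all sufficiently large orders. We then modify the construction so that the smallest eigenvalue is controlled too, and obtain an isometry constant below the MANOVA value. Finally, we prove that both edges of the MANOVA law are optimal among \emph{tight} frames. Hence every counterexample must give up tightness. The noise amplification and the Shannon transform are not studied here.

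Our method resembles the analysis of random beamforming by Hoydis, Couillet and Debbah \cite{hcd}. They handle a matrix with two sources of randomness by solving the problem for one source while the other is frozen. The solution is still random, and they replace it by its own deterministic equivalent. We condition similarly in two places. In the constructions, we first eliminate the activity pattern inside small clusters of vectors. This leaves Haar precoders with modified activity and power, to which a deterministic equivalent applies. In the converse, we eliminate a single vector while all others are frozen. The resulting quantity need not concentrate, but averaging it turns the fundamental equation of \cite{hcd} into an inequality that holds for all tight frames.

Section~\ref{sec:sys} describes the model. Section~\ref{sec:lit} recalls what is known and formulates the two problems. Our results are stated in Section~\ref{sec:main} and evaluated in Section~\ref{sec:num}, and Section~\ref{sec:con} concludes. Proofs and auxiliary results are collected in the appendices.

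\vspace{10pt}\textbf{Notations}: Vectors and matrices are set in bold. We write $(\cdot)\tp$ and $(\cdot)\htp$ for the transpose and the conjugate transpose, $\oplus$ for the direct sum and $\otimes$ for the Kronecker product. The spectral and Frobenius norms are $\lVert\cdot\rVert$ and $\lVert\cdot\rVert_F$, and $s_{\min}(\Am)=\min_{\lVert\yv\rVert=1}\lVert\Am\yv\rVert$. The relation $\Am\preceq\Bm$ means that $\Bm-\Am$ is nonnegative definite, and $x^+=\max(x,0)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$.

\section{System model}\label{sec:sys}
A \emph{frame} is a real or complex $m\times n$ matrix $\Fm=[\fv_1,\dots,\fv_n]$ with $m<n$. It is \emph{unit-norm} if $\lVert\fv_i\rVert=1$ for all $i$, and \emph{tight} if $\Fm\Fm\htp=\frac nm\Id_m$. An ETF is a unit-norm tight frame for which $|\fv_i\htp\fv_j|$ takes the same value for all $i\ne j$. Throughout, $n\to\infty$ and $m/n\to\gamma\in(0,1)$.

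Let $b_1,\dots,b_n$ be independent Bernoulli variables with mean $p\in(0,1)$, and set $q=1-p$. The active set is $S=\{i:b_i=1\}$, and $\Fm_S$ consists of the corresponding columns. We define
\begin{align*}
\Xm=\Fm_S\Fm_S\htp=\sum_{i=1}^n b_i\fv_i\fv_i\htp,\qquad \Gm_S=\Fm_S\htp\Fm_S .
\end{align*}
Let $\lambda_{\max}$ be the largest eigenvalue of $\Xm$, and let $\lambda_{\min}$ be its $\min(m,|S|)$-th largest eigenvalue. The \emph{moments} and the \emph{isometry constant} of the subframe are
\begin{align*}
M_d(\Fm)=\frac1n\EE\trace\Xm^d,\qquad \delta_S=\max\{\lambda_{\max}-1,\,1-\lambda_{\min}\}.
\end{align*}
If $|S|\le m$, then $\delta_S=\lVert\Gm_S-\Id\rVert$ is the usual restricted isometry constant of the support $S$.

We now define the benchmark. Let
\begin{align*}
\lambda_\pm(\gamma,p)=\left(\sqrt{p(1-\gamma)}\pm\sqrt{\gamma(1-p)}\right)^2,\qquad r_\pm(\gamma,p)=\lambda_\pm(\gamma,p)/\gamma .
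\end{align*}
The MANOVA law is the probability measure $\mu_{\gamma,p}$ on $[0,1]$ given by
\begin{align}\label{eq:manova}
\gamma\,\mu_{\gamma,p}(d\lambda)=\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi\lambda(1-\lambda)}{\bf 1}_{[\lambda_-,\lambda_+]}\,d\lambda+(\gamma-p)^+\delta_0+(p+\gamma-1)^+\delta_1 .
\end{align}
It describes the eigenvalues of $\gamma\Xm$. On the scale of $\Xm$, its upper edge is
\begin{align*}
e(\gamma,p)=\begin{cases}r_+(\gamma,p),&p+\gamma\le1,\\ 1/\gamma,&p+\gamma\ge1,\end{cases}
\end{align*}
which is continuous on $(0,1)^2$. The MANOVA moments and isometry constant are
\begin{align*}
\bar M_d(\gamma,p)=\gamma\int(\lambda/\gamma)^d\,\mu_{\gamma,p}(d\lambda),\qquad \bar\delta(\gamma,p)=\max\{e-1,\,1-r_-\}.
\end{align*}

\begin{remark}\label{rem:span}
We do not require the columns of $\Fm$ to span the space. This makes no difference, since an arbitrarily small perturbation gives a unit-norm frame full row rank. We may therefore append zero rows to a frame. We may also delete columns or decrease $p$, since neither operation enlarges an interval containing the spectrum of $\Gm_S$.
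\end{remark}

\section{State-of-the-art}\label{sec:lit}
The known cases of the erasure Welch bound are the following.

\vspace{10pt}\begin{theorem}[{\cite[Theorem 1]{hzg18}}]\label{th:ewb}
Every unit-norm frame satisfies $M_d(\Fm)\ge\bar M_d(m/n,p)$ for $d=2,3,4$.
\end{theorem}\vspace{10pt}

For $d=4$, the result in \cite{hzg18} contains an additional term of order $1/n$, and equality then characterizes ETFs. For ETFs, the convergence of the spectrum proved in \cite{kunisky} gives $M_d(\Fm)\to\bar M_d(\gamma,p)$ for every $d$. We take the following two statements as the precise forms of the open problems from \cite{hzg18,haikin,hgmz}.
\begin{itemize}
\item[(W)] For every $d$ and every sequence of unit-norm frames, $\liminf_n M_d(\Fm)\ge\bar M_d(\gamma,p)$.
\item[(R)] No sequence of unit-norm frames satisfies $\delta_S\le\delta$ w.h.p.\ for a constant $\delta<\bar\delta(\gamma,p)$.
\end{itemize}
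Both statements are asymptotic. Their failure therefore also rules out every finite-size version with a vanishing correction term.

The benchmark is attained by random frames. A \emph{normalized Haar frame} is obtained by taking $m$ rows of an $n\times n$ Haar orthogonal matrix and scaling each column to unit length.

\vspace{10pt}\begin{theorem}[\cite{wachter,collins,collinsmale}]\label{th:haar}
Let $\Fm$ be a normalized Haar frame with $m/n\to\gamma$, and let $S$ be independent of $\Fm$ with $|S|/n\to p$ in probability. The following limits hold in probability.
\begin{itemize}
\item[(i)] The empirical spectral distribution of $\gamma\Xm$ tends to $\mu_{\gamma,p}$, and $\lVert\Fm\rVert^2\to1/\gamma$.
\item[(ii)] If $p+\gamma<1$, then $\lambda_{\max}\to r_+(\gamma,p)$.
\item[(iii)] If $p<\gamma$, then $s_{\min}(\Fm_S)^2\to r_-(\gamma,p)$.
\end{itemize}
\end{theorem}\vspace{10pt}

The references state these facts before normalization. The squared column norms are Beta distributed and converge to $\gamma$ uniformly in probability, so normalization multiplies every singular value by $\gamma^{-1/2}(1+o(1))$.

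A Haar frame with random activity is an isometric precoder in the sense of \cite{hcd}, with the power matrix $\operatorname{diag}(b_1,\dots,b_n)$. For one transmitter and a channel with orthonormal rows, the fundamental equations in \cite[Theorem 1]{hcd} reduce to
\begin{align}\label{eq:fund}
w(1-w)\,\xi^2-\big[(1-2\gamma)w+\gamma-p\big]\xi+\gamma(1-\gamma)=0,
\end{align}
where $\xi=\gamma\int(w-\lambda)^{-1}\mu_{\gamma,p}(d\lambda)$. The discriminant of \eqref{eq:fund} equals $(w-\lambda_-)(w-\lambda_+)$. In the next section, we show that a one-sided form of this equation constrains all tight frames, and that frames which are not tight can escape it.

\section{Main Results}\label{sec:main}
Our first result is a construction with a small largest eigenvalue. The proofs are given in Appendix~\ref{app:proofs}.

\vspace{10pt}\begin{theorem}[Largest eigenvalue]\label{th:edge}
Let $\gamma,p\in(0,1)$. Choose an integer $L\ge1/(1-\gamma)$ and a number $0<\tau<\min(\gamma,q^L)$, and define
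\begin{align}\label{eq:x}
\Delta=\frac{\tau\big(\sqrt{q^L}-\sqrt\tau\big)^2}{1-2\sqrt{\tau q^L}+\tau}>0,\qquad x=\frac1{\gamma+\Delta/L}<\frac1\gamma .
\end{align}
There is a deterministic sequence of real unit-norm frames, with $m/n\to\gamma$ and $\sup_n\lVert\Fm\rVert<\infty$, such that for every $\epsilon>0$,
\begin{align*}
\lambda_{\max}\le x+\epsilon\qquad\text{w.h.p.}
\end{align*}
Moreover, $L$ and $\tau$ can be chosen so that $x<e(\gamma,p)$ for all $(\gamma,p)$ in an open set $\mathcal O\subset(0,1)^2$ that contains $\{p+\gamma\ge1\}$.
\end{theorem}\vspace{10pt}

\begin{remark}
The construction exploits unequal powers. Strong vectors are placed in a tight frame, where a sum of squared norms equal to one costs one dimension. Weak vectors of power $\tau$ are packed into a separate subspace. There, random inactivity allows each of them to cost only $\tau-\Delta$ dimensions. The unit-norm constraint appears to forbid this. However, a rotation within clusters of $L$ vectors equalizes the norms, at the price of raising the effective activity from $p$ to $1-q^L$. For $\tau<q^L$, part of the gain survives.
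\end{remark}\vspace{10pt}

High moments are governed by the upper edge, so we obtain the answer to (W).

\vspace{10pt}\begin{cor}[Erasure Welch bound]\label{cor:mom}
For every $(\gamma,p)\in\mathcal O$, the frames of Theorem~\ref{th:edge} with $x<e(\gamma,p)$ satisfy
\begin{align*}
\limsup_{n\to\infty}M_d(\Fm)\le p\,x^{d-1}<\bar M_d(\gamma,p)
\end{align*}
for all sufficiently large $d$. For $\gamma=p=1/2$, one can take $x=416/209$, and the inequality then holds for all $d\ge700$. In particular, (W) is false.
\end{cor}\vspace{10pt}

Theorem~\ref{th:edge} does not control $\lambda_{\min}$. For sparse recovery, the relevant regime is $|S|<m$ and $\delta_S<1$. The next result shows that (R) fails even there.

\vspace{10pt}\begin{theorem}[Restricted isometry]\label{th:rip}
There are a constant $c\in(0,1)$ and a nonempty open set $\mathcal U\subset\{p<\gamma<1/2\}$ with the following property. For every $(\gamma,p)\in\mathcal U$, there is a deterministic sequence of real unit-norm frames with $m/n\to\gamma$ such that, w.h.p.,
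\begin{align*}
\delta_S\le1-c<\bar\delta(\gamma,p)<1 .
\end{align*}
\end{theorem}\vspace{10pt}

Our last result is a converse for tight frames. It is an analogue of the Alon--Boppana theorem for regular graphs, in Serre's form with a positive proportion of eigenvalues (see \cite[Section 5]{hlw}).

\vspace{10pt}\begin{theorem}[Tight frames]\label{th:tight}
Let $\gamma,p\in(0,1)$, and consider any sequence of real or complex tight frames with $m/n\to\gamma$. For every $\epsilon>0$, there is $c>0$ such that, w.h.p.,
\begin{itemize}
\item[(i)] at least $cn$ eigenvalues of $\Xm$ exceed $e(\gamma,p)-\epsilon$;
\item[(ii)] at least $cn$ of the $\min(m,|S|)$ largest eigenvalues of $\Xm$ are below $r_-(\gamma,p)+\epsilon$.
\end{itemize}
\end{theorem}\vspace{10pt}

\begin{remark}
Theorem~\ref{th:tight} assumes nothing about the norms or the correlations of the vectors. It proves (R) for tight frames, and it shows that their condition number $\lambda_{\max}/\lambda_{\min}$ is asymptotically at least $e/r_-$. It applies in particular to ETFs. Hence the frames of Theorems~\ref{th:edge} and~\ref{th:rip} outperform every sequence of ETFs with the same limiting aspect ratio.
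\end{remark}

\vspace{10pt}\begin{remark}
The conclusions about the edges also hold when $S$ is uniform among the subsets of size $k$, with $k/n\to p$. For the counterexamples on the open sets $\mathcal O$ and $\mathcal U$, such a subset can be coupled to lie w.h.p.\ inside a Bernoulli set of slightly larger activity. For Theorem~\ref{th:tight}, it can be coupled to differ from a Bernoulli set in $o(n)$ elements, which changes the eigenvalue counts by $o(n)$.
\end{remark}

\section{Numerical Examples}\label{sec:num}
Table~\ref{tab:edge} compares the bound \eqref{eq:x} with the MANOVA edge for clusters of size $L=2$. All entries are evaluations of closed-form expressions. The first two rows have $p<\gamma$ and $p+\gamma<1$. The improvement is therefore not an effect of the atom at one in \eqref{eq:manova}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{Largest eigenvalue of a random subframe, $L=2$}
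\label{tab:edge}
\centering
\begin{tabular}{ccc|cc}
$\gamma$ & $p$ & $\tau$ & $x$ (Theorem~\ref{th:edge}) & $e(\gamma,p)$ (MANOVA)\\
\hline\hline
$1/2$ & $0.40$ & $0.09$ & $1.9781$ & $1.9798$\\\hline
$1/2$ & $0.45$ & $0.09$ & $1.9853$ & $1.9950$\\\hline
$1/2$ & $1/2$ & $1/16$ & $1.9904$ & $2$\\\hline
$1/3$ & $2/3$ & $1/36$ & $2.9962$ & $3$\\\hline
\end{tabular}
\end{table}

The third row can be compared with the Paley ETFs, which have $n=2m$ \cite{strohmer}. Here the frame consists of $m$ pairs of vectors proportional to $\pm\hv_l\oplus\uv_l$. The $\hv_l$ form an equal-norm frame with $\sum_l\hv_l\hv_l\tp=\Id$ in dimension $49m/52$. The $\uv_l$ have squared norm $1/16$ and come from a normalized Haar frame in the remaining $3m/52$ dimensions. The largest eigenvalue is asymptotically at most $416/209$, whereas it tends to $2$ for the Paley frames. The gain is small, which explains why our estimates detect it only in moments of high order.

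\section{Conclusion}\label{sec:con}
The erasure Welch bound does not extend to all orders, and the MANOVA law is optimal neither for the largest eigenvalue nor for the isometry constant of a random subframe. Among tight frames, both of its edges are optimal. Several finer questions are not answered here. The first order at which the erasure Welch bound fails lies between $5$ and $700$. For frames that are not tight, we do not know whether the MANOVA law is optimal for small $p$, for the lower edge, or for the condition number.

\appendices
\section{Proofs}\label{app:proofs}

\begin{IEEEproof}[Proof of Theorem~\ref{th:edge} (Largest eigenvalue)]

\emph{Step 1: constants.} Put $Q=q^L$ and
\begin{align*}
D=1-2\sqrt{\tau Q}+\tau=(1-Q)+\big(\sqrt Q-\sqrt\tau\big)^2,\qquad \alpha=\frac{\tau(1-Q)}{D}.
\end{align*}
Then $\tau-\alpha=\Delta$ and $1-\alpha=(1-\sqrt{\tau Q})^2/D$. In particular, $0<\alpha<\tau<Q$, so that $\alpha+(1-Q)<1$. Furthermore,
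\begin{align*}
\lambda_+(\alpha,1-Q)=\frac{1-Q}{D}\left(1-\sqrt{\tau Q}+\sqrt{\tau Q}\right)^2=\frac\alpha\tau ,
\end{align*}
which means that
\begin{align}\label{eq:one}
\tau\,r_+(\alpha,1-Q)=1 .
\end{align}

\emph{Step 2: construction.} By Remark~\ref{rem:span}, we may assume that $n=LN$ for an integer $N$. Let $m_0=\lceil\alpha N\rceil$ and $m_1=\lfloor(m-m_0)/(L-1)\rfloor$. Then
\begin{align*}
\frac{m_1}N\to\frac{L\gamma-\alpha}{L-1}\in(0,1),
\end{align*}
because $0<\alpha<\gamma$ and $L\gamma\le L-1$. We use three families of vectors.
\begin{itemize}
\item The vertices $\av_1,\dots,\av_L\in\RR^{L-1}$ of a regular simplex, scaled so that $\sum_j\av_j={\bf 0}$, $\sum_j\av_j\av_j\tp=\Id$ and $\lVert\av_j\rVert^2=(L-1)/L$.
\item Vectors $\hv_1,\dots,\hv_N\in\RR^{m_1}$ with $\sum_l\hv_l\hv_l\tp=\Id$ and $\lVert\hv_l\rVert^2=m_1/N$. They exist by Lemma~\ref{lem:untf}.
\item The columns $\uv_1,\dots,\uv_N\in\RR^{m_0}$ of $\sqrt\tau$ times a normalized Haar frame.
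\end{itemize}
For $l\le N$ and $j\le L$, define
\begin{align*}
\fv_{l,j}=\frac1{\sqrt{P_n}}\left((\av_j\otimes\hv_l)\oplus\frac{\uv_l}{\sqrt L}\right),\qquad P_n=\frac{(L-1)m_1}{LN}+\frac\tau L .
\end{align*}
These are unit vectors in dimension $(L-1)m_1+m_0\le m$, and
\begin{align*}
P_n\to\gamma-\frac\alpha L+\frac\tau L=\frac1x .
\end{align*}
Since $\sum_j\av_j={\bf 0}$, the off-diagonal blocks cancel in the sum over a cluster:
\begin{align}\label{eq:cluster}
P_n\sum_{j=1}^L\fv_{l,j}\fv_{l,j}\tp=\big(\Id_{L-1}\otimes\hv_l\hv_l\tp\big)\oplus\uv_l\uv_l\tp .
\end{align}

\emph{Step 3: the activity layer.} Fix the $\uv_l$, and let $T$ be the set of clusters that contain at least one active vector. Activating all vectors in these clusters can only increase $\Xm$. Thus, by \eqref{eq:cluster},
\begin{align}\label{eq:dom}
P_n\Xm\preceq\Id\oplus\sum_{l\in T}\uv_l\uv_l\tp .
\end{align}
Each cluster belongs to $T$ independently with probability $1-Q$, and $T$ is independent of the $\uv_l$.

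\emph{Step 4: the Haar layer.} By Theorem~\ref{th:haar}~(ii) and \eqref{eq:one}, the norm of $\sum_{l\in T}\uv_l\uv_l\tp$ tends to $1$ in probability. By Theorem~\ref{th:haar}~(i) and \eqref{eq:cluster}, $\lVert\Fm\rVert^2\to x\tau/\alpha$ in probability. Together with \eqref{eq:dom}, this gives a sequence $\epsilon_n\to0$ for which the event
\begin{align*}
\{\lambda_{\max}\le x+\epsilon_n\}\cap\{\lVert\Fm\rVert^2\le2x\tau/\alpha\}
\end{align*}
has high probability under the joint law of $\Fm$ and $S$. By Fubini's theorem, for each $n$ there is a realization of $\Fm$ for which the probability over $S$ alone is at least as large. This is the required deterministic sequence.

Finally, let $\mathcal O$ be the set of $(\gamma,p)$ for which there are $L>1/(1-\gamma)$ and $0<\tau<\min(\gamma,q^L)$ with $x<e(\gamma,p)$. All these conditions are strict inequalities between continuous functions, so $\mathcal O$ is open. If $p+\gamma\ge1$, then $e=1/\gamma>x$ for every admissible choice, and $(\gamma,p)\in\mathcal O$.
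\end{IEEEproof}

\vspace{10pt}\begin{IEEEproof}[Proof of Corollary~\ref{cor:mom}]
We have $\trace\Xm^d\le\lambda_{\max}^{d-1}|S|$ and $\lambda_{\max}\le\lVert\Fm\rVert^2$. Therefore,
\begin{align*}
M_d(\Fm)\le p(x+\epsilon)^{d-1}+\lVert\Fm\rVert^{2(d-1)}\,\PP(\lambda_{\max}>x+\epsilon).
\end{align*}
Letting $n\to\infty$ and then $\epsilon\to0$ gives $\limsup_nM_d(\Fm)\le px^{d-1}$. On the other hand, $\bar M_d^{1/d}\to e>x$ as $d\to\infty$. This proves the first claim.

For $\gamma=p=1/2$, take $L=2$ and $\tau=1/16$. Then $\Delta=1/208$ and $x=416/209$. In this case \eqref{eq:manova} is the arcsine law on $[0,1]$, so
\begin{align*}
\bar M_d=2^{d-1}\binom{2d}{d}4^{-d}\ge\frac{2^{d-1}}{2\sqrt d}.
\end{align*}
It thus suffices to show that $(209/208)^{d-1}>\sqrt d$. Since $\log(209/208)\ge1/209$, this follows from $(d-1)/209>\frac12\log d$. For $d=700$, the left side exceeds $3.34$ and the right side is below $3.28$. The difference is increasing for $d\ge700$.
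\end{IEEEproof}

\vspace{10pt}\begin{IEEEproof}[Proof of Theorem~\ref{th:rip} (Restricted isometry)]
We add a small number of pairs to a Haar frame. The weak components of the pairs are placed in the space of the Haar frame, which has enough unused dimensions to keep them linearly independent.

\emph{Step 1: constants.} Let $\eta>0$ be small and independent of $n$. In this proof, $o_\eta(1)$ denotes a quantity that vanishes as $\eta\to0$. Set
\begin{align*}
p_0=\tfrac12-\eta,\qquad q_0=\tfrac12+\eta,\qquad p'=1-q_0^2,\qquad \tau=\eta^{3/2},\qquad \omega=\eta^2 .
\end{align*}
The equation $r_+(\gamma_*,p_0)=2$ is solved by $\gamma_*=p_0/(3-2\sqrt{2q_0})$, and
\begin{align*}
1-2\gamma_*=\frac{(\sqrt{2q_0}-1)^2}{3-2\sqrt{2q_0}}=\eta^2(1+o_\eta(1)).
\end{align*}
Define
\begin{align*}
\gamma_1=\gamma_*+\tfrac25\omega\tau,\qquad \gamma_2=1-\tfrac9{20}\tau,\qquad \gamma_0=\frac{\gamma_1+\omega\gamma_2}{1+2\omega}.
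\end{align*}
For small $\eta$, we have
\begin{align}\label{eq:order}
p_0+\omega p'<\gamma_1<\tfrac12,\qquad p_0<\gamma_*,\qquad p'<\gamma_2,\qquad \gamma_0<\gamma_* .
\end{align}
The first three statements follow from $\gamma_1=\frac12-\frac12\eta^2(1+o_\eta(1))$, the same expansion for $\gamma_*$, and $p'\to3/4$. The last one follows from
\begin{align*}
(1+2\omega)(\gamma_*-\gamma_0)=\omega\left[\frac\tau{20}-(1-2\gamma_*)\right]>0 .
\end{align*}
The function $r_+$ is continuously differentiable near $(1/2,1/2)$, where $\partial_\gamma r_+=-4$. Hence
\begin{align}\label{eq:theta}
\theta:=2-r_+(\gamma_1,p_0)=\left(\tfrac85+o_\eta(1)\right)\omega\tau .
\end{align}

\emph{Step 2: construction.} Choose integers $n_1,N,m_1,m_2\to\infty$ with $N/n_1\to\omega$, $m_1/n_1\to\gamma_1$ and $m_2/N\to\gamma_2$. We use three independent families.
\begin{itemize}
\item The columns $\gv_1,\dots,\gv_{n_1}\in\RR^{m_1}$ of a normalized Haar frame.
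\item The columns $\sv_1,\dots,\sv_N\in\RR^{m_2}$ of $\sqrt{2-\tau}$ times a normalized Haar frame.
\item The vectors $\uv_l=\sqrt\tau\,\zv_l/\lVert\zv_l\rVert$, where $\zv_1,\dots,\zv_N\in\RR^{m_1}$ are independent standard Gaussian vectors.
\end{itemize}
The frame consists of the $n=n_1+2N$ unit vectors
\begin{align*}
{\bf 0}\oplus\gv_i\quad(i\le n_1),\qquad \frac{\sv_l\oplus(\pm\uv_l)}{\sqrt2}\quad(l\le N).
\end{align*}
Its aspect ratio tends to $\gamma_0$. We take the activity to be $p_0$.

\emph{Step 3: the activity layer.} Let $T$ be the set of pairs that contain an active vector, so that $|T|/N\to p'$ in probability. Let $S'\supset S$ be obtained by activating both vectors of every pair in $T$. Denote by $\Am$ the matrix of the active $\gv_i$, by $\Bm$ the matrix $[\sv_l]_{l\in T}$, and by $\Um$ the matrix $[\uv_l]_{l\in T}$. An orthogonal transformation of the two columns of a pair turns them into $\sv_l\oplus{\bf 0}$ and ${\bf 0}\oplus\uv_l$. Therefore, $\Gm_{S'}$ is orthogonally similar to
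\begin{align*}
\Bm\tp\Bm\ \oplus\ [\Am,\Um]\tp[\Am,\Um].
\end{align*}
Since $\Gm_S$ is a principal submatrix of $\Gm_{S'}$, it suffices to confine the spectra of these two blocks to $[c,2-c]$.

For the first block, Theorem~\ref{th:haar} and \eqref{eq:order} give
\begin{align*}
\lVert\Bm\rVert^2\le\frac{2-\tau}{\gamma_2}+o(1),\qquad s_{\min}(\Bm)^2\to(2-\tau)\,r_-(\gamma_2,p')>0
\end{align*}
in probability, and $(2-\tau)/\gamma_2<2$.

\emph{Step 4: upper edge of the second block.} By Theorem~\ref{th:haar} and \eqref{eq:theta}, $\lVert\Am\rVert^2\to2-\theta$. Fix $y\in(2-\theta,2]$, and let $\Qm=(y\Id-\Am\Am\tp)^{-1}$, which is positive definite w.h.p. Then
\begin{align}\label{eq:schur}
\Am\Am\tp+\Um\Um\tp\preceq y\Id\quad\Longleftrightarrow\quad\lVert\Qm^{1/2}\Um\rVert\le1 .
\end{align}
We first condition on $\Am$ and $T$. We have $\max_l\big|\lVert\zv_l\rVert^2/m_1-1\big|\to0$ in probability. Theorem~\ref{th:gauss}, with $s=n^{1/4}$, therefore gives w.h.p.
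\begin{align}\label{eq:inner}
\lVert\Qm^{1/2}\Um\rVert\le\sqrt{\frac\tau{m_1}\trace\Qm}+\sqrt{\frac{\tau|T|}{m_1}\lVert\Qm\rVert}+o(1).
\end{align}
We now replace the random quantities on the right by their deterministic equivalents. In probability,
\begin{align*}
\lVert\Qm\rVert\to\frac1{y-2+\theta},\qquad \frac{|T|}{m_1}\to\kappa:=\frac{\omega p'}{\gamma_1}=\left(\tfrac32+o_\eta(1)\right)\omega .
\end{align*}
Write $\lambda_+=\lambda_+(\gamma_1,p_0)<\gamma_1y$. By Theorem~\ref{th:haar} and \eqref{eq:manova},
\begin{align*}
\frac1{m_1}\trace\Qm\to\int\frac{\gamma_1\,\mu_{\gamma_1,p_0}(d\lambda)}{\gamma_1y-\lambda}
&\le\frac{\gamma_1-p_0}{\lambda_+}+\int_0^{\lambda_+}\frac{d\lambda}{2\pi(1-\lambda)\sqrt{\lambda(\lambda_+-\lambda)}}\\
&=\frac{\gamma_1-p_0}{\lambda_+}+\frac1{2\sqrt{1-\lambda_+}} .
\end{align*}
Moreover,
\begin{align*}
\sqrt{1-\lambda_+}=\sqrt{q_0(1-\gamma_1)}-\sqrt{p_0\gamma_1}=\frac{1-p_0-\gamma_1}{\sqrt{q_0(1-\gamma_1)}+\sqrt{p_0\gamma_1}}\ge\eta ,
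\end{align*}
because the denominator is at most one. The limit of $\frac1{m_1}\trace\Qm$ is thus at most $1/\eta$ for small $\eta$. Inserting these limits in \eqref{eq:inner}, we obtain w.h.p.
\begin{align*}
\lVert\Qm^{1/2}\Um\rVert\le\eta^{1/4}+\sqrt{\frac{\tau\kappa}{y-2+\theta}}+o(1).
\end{align*}
At $y=2$, the sum of the first two terms is $\sqrt{15/16}+o_\eta(1)$ by \eqref{eq:theta}. We now fix $\eta$ so small that this sum is below one and all previous requirements hold. By continuity, the sum is still below one for some $y<2$. For this $y$, \eqref{eq:schur} gives $\lVert[\Am,\Um]\rVert^2\le y$ w.h.p.

\emph{Step 5: lower edge of the second block.} Theorem~\ref{th:haar} gives $s_{\min}(\Am)^2\to r_-(\gamma_1,p_0)>0$. Let $\Pi$ be the orthogonal projection onto the complement of the range of $\Am$. Its rank divided by $n_1$ tends to $\gamma_1-p_0$. Conditionally on $\Am$ and $T$, the vectors $\Pi\zv_l$ are independent standard Gaussian vectors in this complement. By Theorem~\ref{th:gauss}, w.h.p.,
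\begin{align*}
s_{\min}(\Pi\Um)\ge\sqrt{\frac\tau{\gamma_1}}\left(\sqrt{\gamma_1-p_0}-\sqrt{\omega p'}\right)-o(1),
\end{align*}
and the first term is positive by \eqref{eq:order}. Since $\lVert\Um\rVert\le\sqrt2$ w.h.p., Lemma~\ref{lem:block} bounds $s_{\min}([\Am,\Um])$ from below by a positive constant.

\emph{Step 6: comparison.} We have found $c\in(0,1)$ such that the spectrum of $\Gm_S$ lies in $[c,2-c]$ w.h.p. As in the proof of Theorem~\ref{th:edge}, we can fix a deterministic sequence of frames with this property. By Remark~\ref{rem:span}, the property extends to every aspect ratio $\gamma>\gamma_0$ and every activity $p<p_0$. Define the open set
\begin{align*}
\mathcal U=\left\{(\gamma,p):\ \gamma_0<\gamma<\tfrac12,\ \ 0<p<\min(p_0,\gamma),\ \ 2-c<r_+(\gamma,p)<2\right\}.
\end{align*}
The function $r_+$ is strictly increasing in $p$ when $p+\gamma<1$. By \eqref{eq:order}, $\mathcal U$ therefore contains $(\gamma_*,p)$ for all $p$ slightly below $p_0$. For $\gamma<1/2$, we have $r_++r_-=2\big(p(1-\gamma)/\gamma+q\big)>2$. Thus, on $\mathcal U$, $\bar\delta=r_+-1\in(1-c,1)$, while $\delta_S\le1-c$ w.h.p.
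\end{IEEEproof}

\vspace{10pt}\begin{IEEEproof}[Proof of Theorem~\ref{th:tight} (Tight frames)]
Let $\vv_i=\sqrt{m/n}\,\fv_i$ and $\Ym=\frac mn\Xm$. Then $\sum_i\vv_i\vv_i\htp=\Id$, so $\lVert\vv_i\rVert\le1$ and ${\bf 0}\preceq\Ym\preceq\Id$. Denote by $\mu_n$ the expected empirical spectral distribution of $\Ym$.

\emph{Step 1: one vector, with the others frozen.} For $\beta\in\{0,1\}$, let $\Ym_i^\beta$ be the matrix $\Ym$ with $b_i$ set to $\beta$. Let $\nu_i^\beta$ be its spectral measure at $\vv_i$, so that
\begin{align*}
g_i^\beta(w):=\int\frac{\nu_i^\beta(d\lambda)}{w-\lambda}=\vv_i\htp\big(w\Id-\Ym_i^\beta\big)^{-1}\vv_i,\qquad w\in\CC\setminus[0,1].
\end{align*}
The Sherman--Morrison formula gives $(1-g_i^0)(1+g_i^1)=1$. The measures $\nu_i^0$ and $\nu_i^1$ do not depend on $b_i$. Since $\sum_ib_i\vv_i\vv_i\htp=\Ym$ and $\sum_i(1-b_i)\vv_i\vv_i\htp=\Id-\Ym$, every continuous function $h$ satisfies
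\begin{align*}
p\sum_i\EE\int h\,d\nu_i^1=\EE\trace\Ym h(\Ym),\qquad q\sum_i\EE\int h\,d\nu_i^0=\EE\trace(\Id-\Ym)h(\Ym).
\end{align*}

\emph{Step 2: passage to the limit.} We choose $i$ uniformly at random and follow the law of its spectral measures, as is done for sparse graphs in \cite{bordenave}. The measures on $[0,1]$ of mass at most one form a compact metrizable space in the weak topology. Every subsequence therefore has a further subsequence along which $\mu_n\to\mu$ and $(\nu_i^0,\nu_i^1)$ converges in law to a random pair $(\nu^0,\nu^1)$. Let $g^0$ and $g^1$ be the transforms of this pair. The relations of Step~1 are preserved under weak limits. Hence
\begin{align}\label{eq:mean}
p\,\EE\nu^1(d\lambda)=\gamma\lambda\,\mu(d\lambda),\qquad q\,\EE\nu^0(d\lambda)=\gamma(1-\lambda)\,\mu(d\lambda),
\end{align}
and, almost surely,
\begin{align}\label{eq:sm}
\big(1-g^0(w)\big)\big(1+g^1(w)\big)=1\qquad\text{for all }w\in\CC\setminus[0,1].
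\end{align}

\emph{Step 3: the fundamental inequality.} Let $J\subset(0,1)$ be an open interval with $\mu(J)=0$, and let $w\in J$. By \eqref{eq:mean}, $\nu^0(J)=\nu^1(J)=0$ almost surely. Thus, \eqref{eq:sm} extends to $w$ by continuity. The random variables $A=1-g^0(w)$ and $1/A=1+g^1(w)$ are real and bounded. With $\xi=\gamma\int(w-\lambda)^{-1}\mu(d\lambda)$, the relations \eqref{eq:mean} give
\begin{align*}
q\,\EE A=q-\gamma-(1-w)\xi,\qquad p\,\EE A^{-1}=p-\gamma+w\xi .
\end{align*}
Suppose that $A>0$ almost surely, or that $A<0$ almost surely. Then $\EE A\cdot\EE A^{-1}\ge1$ by the Cauchy--Schwarz inequality. Expanding the product yields
\begin{align}\label{eq:ineq}
w(1-w)\,\xi^2-\big[(1-2\gamma)w+\gamma-p\big]\xi+\gamma(1-\gamma)\le0 .
\end{align}
This is the one-sided form of \eqref{eq:fund}. Its leading coefficient is positive, so its discriminant $(w-\lambda_-)(w-\lambda_+)$ must be nonnegative. We conclude that
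\begin{align}\label{eq:out}
w\notin(\lambda_-,\lambda_+)\quad\text{whenever $A$ has a deterministic sign.}
\end{align}

\emph{Step 4: upper edge.} We claim that
\begin{align}\label{eq:up}
\mu((w_0,1])>0\qquad\text{for all }w_0\in(0,\lambda_+).
\end{align}
Otherwise, take $J=(w_0,1)$. The measure $\nu^1$ is carried by $[0,w_0]$, so $1/A=1+g^1(w)\ge1$ for all $w\in J$. Any $w$ between $\max(w_0,\lambda_-)$ and $\lambda_+$ then contradicts \eqref{eq:out}.

\emph{Step 5: lower edge.} We claim that
\begin{align}\label{eq:low}
\gamma\,\mu([w_0,1])<\min(\gamma,p)\qquad\text{for all }w_0\in(\lambda_-,1).
\end{align}
The rank of $\Ym$ is at most $\min(m,|S|)$. By the portmanteau theorem, $\gamma\mu((0,1])\le\min(\gamma,p)$. If \eqref{eq:low} fails, then $\gamma\mu([w_0,1])=\min(\gamma,p)$, and $\mu(J)=0$ for $J=(0,w_0)$. We distinguish two cases.

If $\gamma\le p$, then $\mu$, and hence $\nu^0$, is carried by $[w_0,1]$. Thus, $g^0\le0$ on $J$ and $A>0$.

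If $p<\gamma$, then $\nu^1$ is carried by $[w_0,1]$, because the first relation in \eqref{eq:mean} excludes an atom at zero. The function $g^1$ is therefore continuous and nonincreasing on $(-\infty,w_0)$. For $w<0$, we have $g^0(w)\le0$, so \eqref{eq:sm} gives $1+g^1(w)>0$. Consequently, $1+g^1(0)\ge0$. On the other hand, by \eqref{eq:mean},
\begin{align*}
\EE\big[1+g^1(0)\big]=1-\frac\gamma p\,\mu([w_0,1])=0 .
\end{align*}
Hence $1+g^1(0)=0$ almost surely. It follows that $1+g^1\le0$ on $J$, and so $A<0$.

In both cases, any $w$ between $\lambda_-$ and $\min(w_0,\lambda_+)$ contradicts \eqref{eq:out}.

\emph{Step 6: eigenvalue counts.} Relations \eqref{eq:up} and \eqref{eq:low} hold for every subsequential limit. By the portmanteau theorem,
\begin{align*}
\liminf_n\mu_n((w_0,1])&>0&&\text{for }w_0\in(0,\lambda_+),\\
\limsup_n\gamma\,\mu_n([w_0,1])&<\min(\gamma,p)&&\text{for }w_0\in(\lambda_-,1).
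\end{align*}
Changing one $b_i$ is a rank-one perturbation, which changes the number of eigenvalues in a half-line by at most one. By the Efron--Stein inequality, these numbers have variance $O(n)$. Since $\min(m,|S|)/n\to\min(\gamma,p)$ in probability and $\Xm=\frac nm\Ym$, this proves (ii), and also (i) when $p+\gamma\le1$.

If $p+\gamma>1$, then $\Id-\Ym$ has rank at most $n-|S|$. At least $m+|S|-n$ eigenvalues of $\Xm$ are therefore equal to $n/m$, which proves (i) in the remaining case.
\end{IEEEproof}

\section{Related results}
The next bounds follow from the comparison inequalities of Chevet and Gordon together with Gaussian concentration.

\vspace{10pt}\begin{theorem}[{\cite{gordon,davidson}; see also \cite[Section 10.1]{hmt}}]\label{th:gauss}
Let $\Zm\in\RR^{M\times k}$ have independent standard Gaussian entries, and let $\Cm$ be a deterministic nonzero real matrix with $M$ columns. For every $s>0$,
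\begin{align*}
\PP\left(\lVert\Cm\Zm\rVert>\lVert\Cm\rVert_F+\lVert\Cm\rVert(\sqrt k+s)\right)\le e^{-s^2/2}.
\end{align*}
If $k\le M$, then also
\begin{align*}
\PP\left(s_{\min}(\Zm)<\sqrt M-\sqrt k-s\right)\le e^{-s^2/2}.
\end{align*}
\end{theorem}

\section{Useful Lemmas}
\begin{lemma}[Equal-norm tight frames]\label{lem:untf}
For all integers $1\le M\le N$, there are $\hv_1,\dots,\hv_N\in\RR^M$ with $\sum_l\hv_l\hv_l\tp=\Id$ and $\lVert\hv_l\rVert^2=M/N$.
\end{lemma}
\begin{IEEEproof}
By the Schur--Horn theorem \cite{horn}, there is a real $N\times N$ orthogonal projection of rank $M$ whose diagonal entries all equal $M/N$. Write it as ${\bf H}\tp{\bf H}$ with ${\bf H}{\bf H}\tp=\Id_M$, and take the columns of ${\bf H}$.
\end{IEEEproof}

\vspace{10pt}\begin{lemma}[Two blocks of columns]\label{lem:block}
Let $\Pi$ be the orthogonal projection onto the complement of the range of $\Am$. If $s_1=s_{\min}(\Am)>0$ and $s_2=s_{\min}(\Pi\Um)>0$, then
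\begin{align*}
s_{\min}([\Am,\Um])\ge\frac{s_1s_2}{s_1+s_2+\lVert\Um\rVert}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $z=\lVert\Am\yv_1+\Um\yv_2\rVert$. Applying $\Pi$ gives $\lVert\yv_2\rVert\le z/s_2$. The triangle inequality then gives $\lVert\yv_1\rVert\le(z+\lVert\Um\rVert z/s_2)/s_1$. Adding the two bounds proves the claim.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{welch} L.~R. Welch, ``Lower bounds on the maximum cross correlation of signals,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~3, 1974.
\bibitem{strohmer} T.~Strohmer and R.~W. Heath, ``Grassmannian frames with applications to coding and communication,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~14, no.~3, 2003.
\bibitem{hzg17} M.~Haikin, R.~Zamir, and M.~Gavish, ``Random subsets of structured deterministic frames have MANOVA spectra,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~114, no.~26, 2017.
\bibitem{wachter} K.~W. Wachter, ``The limiting empirical measure of multiple discriminant ratios,'' \emph{Ann. Statist.}, vol.~8, no.~5, 1980.
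\bibitem{mmp} M.~Magsino, D.~G. Mixon, and H.~Parshall, ``Kesten--McKay law for random subensembles of Paley equiangular tight frames,'' \emph{Constr. Approx.}, vol.~53, 2021.
\bibitem{kunisky} D.~Kunisky, ``Generic MANOVA limit theorems for products of projections,'' arXiv:2301.09543, 2023.
\bibitem{farrell} B.~Farrell, ``Limiting empirical singular value distribution of restrictions of discrete Fourier transform matrices,'' \emph{J. Fourier Anal. Appl.}, vol.~17, 2011.
\bibitem{hgmz} M.~Haikin, M.~Gavish, D.~G. Mixon, and R.~Zamir, ``Asymptotic frame theory for analog coding,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~18, no.~4, pp.~526--645, 2021, arXiv:2108.12618.
\bibitem{hzg18} M.~Haikin, R.~Zamir, and M.~Gavish, ``Frame moments and Welch bound with erasures,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018, arXiv:1801.04548.
\bibitem{haikin} M.~Haikin, ``Analog coding frame-work,'' arXiv:1809.07315, 2018.
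\bibitem{hcd} J.~Hoydis, R.~Couillet, and M.~Debbah, ``Random beamforming over correlated fading channels,'' arXiv:1105.0569, 2011.
\bibitem{collins} B.~Collins, ``Product of random projections, Jacobi ensembles and universality problems arising from free probability,'' \emph{Probab. Theory Related Fields}, vol.~133, 2005.
\bibitem{collinsmale} B.~Collins and C.~Male, ``The strong asymptotic freeness of Haar and deterministic matrices,'' \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, vol.~47, no.~1, 2014.
\bibitem{hlw} S.~Hoory, N.~Linial, and A.~Wigderson, ``Expander graphs and their applications,'' \emph{Bull. Amer. Math. Soc.}, vol.~43, no.~4, 2006.
\bibitem{bordenave} C.~Bordenave and M.~Lelarge, ``Resolvent of large random graphs,'' \emph{Random Structures Algorithms}, vol.~37, no.~3, 2010.
\bibitem{gordon} Y.~Gordon, ``Some inequalities for Gaussian processes and applications,'' \emph{Israel J. Math.}, vol.~50, 1985.
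\bibitem{davidson} K.~R. Davidson and S.~J. Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, North-Holland, 2001.
\bibitem{hmt} N.~Halko, P.-G. Martinsson, and J.~A. Tropp, ``Finding structure with randomness: Probabilistic algorithms for constructing approximate matrix decompositions,'' \emph{SIAM Rev.}, vol.~53, no.~2, 2011.
\bibitem{horn} A.~Horn, ``Doubly stochastic matrices and the diagonal of a rotation matrix,'' \emph{Amer. J. Math.}, vol.~76, no.~3, 1954.
\end{thebibliography}
\end{document}
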